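\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\seq}{\mathbin{\triangleleft}}
\newcommand{\comp}{\mathbin{\fatsemi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mLens}{\mathsf{mLens}}
\newcommand{\smLens}{\mathsf{smLens}}
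\newcommand{\mSplice}{\mathsf{mSplice}}
\newcommand{\Session}{\mathsf{Session}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\cp}{\mathsf{cup}}
\newcommand{\ca}{\mathsf{cap}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}

\title{Monoidal Lenses are Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monoidal lenses form a normal produoidal category, which Rom\'an characterized as the free normalization of a cofree produoidal category. We prove a converse: every normal produoidal category embeds faithfully into the monoidal lenses, and into the symmetric monoidal lenses, of some symmetric monoidal category. For neither kind of lens can the embedding always be full. Over closed categories, symmetric lenses are cofree in a single step; over arbitrary monoidal categories, lenses are not a right adjoint.

For message passing, fullness does hold: every message theory is a full subtheory of the sessions of a symmetric monoidal category.
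\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Lenses and Their Algebra}
A lens is a process with holes. Holes may lie side by side $(\otimes)$ or follow one another $(\seq)$, and each one can be filled by another lens. These operations make the lenses of a monoidal category $\C$ into a normal produoidal category, $\mLens(\C)$. The first main theorem of Rom\'an's thesis \cite[Chapter 3]{Rom23}, based on work with Earnshaw and Hefford \cite{EHR23}, characterizes it as
\[ \mLens(\C) \cong \mathsf{Nor}(\mSplice(\C)), \]
where splicing is a right adjoint and normalization is a left adjoint. The second main theorem \cite[Chapter 4]{Rom23} says that the sessions of a process theory, which are symmetric lenses, form the free message theory on it.

\subsection*{Completeness}
These theorems leave open whether the axioms capture all the algebra of lenses. Lenses could satisfy further laws, and an abstract produoidal category could fail to consist of processes with holes at all. The characterization above cannot settle this. The only functors into $\mLens(\C)$ that it provides factor through $\mSplice(\C)$, and all such functors may be unfaithful (Example~\ref{ex:splice}). We settle the question.

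\begin{maintheorem}
For every small normal produoidal category $\V$ there exist a symmetric monoidal category $\C$ and a faithful produoidal functor
\[ F \colon \V \to \mLens(\C). \]
Its composite with the quotient to symmetric lenses, $\V \to \smLens(\C)$, is still faithful, and it can be chosen symmetric when $\V$ is physical. In neither statement can ``faithful'' be replaced by ``full and faithful''.
\end{maintheorem}

The obstacle is that equality of lenses is existential: two lenses are equal when \emph{some} morphisms slide one into the other. To impose an equation we must adjoin witnesses for it. The witnesses can then be used out of context, and we must prove that this identifies nothing else.

\section*{Overview}
Section~\ref{sec:lenses} fixes notation. Section~\ref{sec:forcing} shows how to impose equations on symmetric lenses, and applies this to message theories. Section~\ref{sec:symmetric} constructs the embedding into symmetric lenses, and Section~\ref{sec:monoidal} lifts it to monoidal lenses. Section~\ref{sec:cofree} studies when lenses are cofree. Section~\ref{sec:full} gives the two counterexamples to fullness.

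\section*{Contributions}
The Main Theorem consists of Theorems~\ref{th:symmetric}, \ref{th:monoidal}, \ref{th:notfullsym} and \ref{th:notfull}. Theorem~\ref{th:cofree} replaces ``free over cofree'' by a single adjunction for closed categories. Theorem~\ref{th:message} extends the description of message theories by lenses from the free ones to all of them.

The closest recent results fix the base category $\C$ and compare theories of holes that already act on it. Wilson and Chiribella \cite{WC26} prove that symmetric lenses are $2$-initial among such theories with one hole. Wilson \cite{Wil26} embeds the operational quotient of a higher-order circuit theory into strong profunctors. Here no base category is given, no quotient is taken, and the target is the category of lenses itself.

\section{Lenses and Their Diagrams}\label{sec:lenses}

Categories are small, apart from presheaf categories. Monoidal categories are taken to be strict when convenient, and $(\comp)$ is composition in diagrammatic order.

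\subsection{Shapes}
A \emph{normal produoidal category} $\V$ has two promonoidal structures, $(\otimes)$ and $(\seq)$, whose convolutions make $[\V,\mathbf{Set}]$ a duoidal category with a common unit $N$. It is \emph{physical} when $(\otimes)$ has a symmetry compatible with the interchanger.

\begin{definition}
A \emph{shape} $E$ is an expression in objects of $\V$, built from $(\otimes)$, $(\seq)$ and $N$, up to associativity and unitality. In the physical case we also work up to symmetry. Each occurrence of an object is a \emph{hole}. We write $h <_E h'$ when the connective separating $h$ from $h'$ is $(\seq)$, with $h$ on its left.

For two shapes with the same holes, we write $E \leq E'$ when $(<_E)$ is contained in $(<_{E'})$ and any two holes incomparable in $E'$ have the same left-to-right order in $E$ and $E'$. The second condition is dropped in the physical case.
\end{definition}

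\begin{theorem}[Coherence, \cite{BFSV03,SS22}]\label{th:coherence}
In a free normal duoidal category, and in a free physical one, there is a structure map $E \to E'$ matching the holes if and only if $E \leq E'$. It is then unique.
\end{theorem}

Evaluating $E$ on representables gives sets $\V(E;Z)$ of \emph{elements} with shape $E$ and \emph{boundary} $Z$. Elements with zero, one and two holes are the units, the morphisms and the joins. We write $f \circ_h g$ for the substitution of $g$ into the hole $h$ of $f$. We write $f \circ (g_1,\dots,g_n)$ for substitution into all holes, and $fg$ when $f$ has a single hole. When $E \leq E'$, coherence gives a \emph{coercion} $\V(E;Z) \to \V(E';Z)$. Coercions compose, and they commute with substitution.

A produoidal functor acts on elements of all shapes. We call it \emph{faithful}, or \emph{full}, when it is injective, or surjective, for every shape and boundary.

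\begin{remark}[Elementary composites]\label{rem:elementary}
A shape is \emph{layered} when it is a $(\seq)$-product of \emph{layers}, each a nonempty $(\otimes)$-product of holes. Call $f \circ (g_1,\dots,g_n)$ an \emph{elementary composite} when every factor has at most two holes and the result is layered. We also count as elementary a parallel join filled by two sequential joins, coerced along the interchanger. In each case, the layers of a factor $g_i$ are consecutive layers of the result.

The axioms of a produoidal functor only compare elementary composites. Thus, to define one, it suffices to give functions on layered shapes that preserve identities and elementary composites.
\end{remark}

\begin{example}[Spliced arrows are not enough]\label{ex:splice}
Let $\V$ have one object, with a fixed commutative monoid as its elements of every shape. A functor into $\mSplice(\C)$ sends a morphism $u$ to a pair $(u_0,u_1)$, and the neutral sequential join $m$ to a triple $(m_0,m_1,m_2)$. The unit laws give $m_0 = \id$ and $m_2 = \id$. Then $m \circ (u,\id) = m \circ (\id,u)$ gives $u_0 = \id$ and $u_1 = \id$. So all morphisms are identified.
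\end{example}

\subsection{Lenses}
The objects of $\mLens(\C)$ are pairs of objects of $\C$. Fix a boundary $(A,B)$ and a shape with $k$ layers. A layer with holes $(X_1,Y_1),\dots,(X_n,Y_n)$ has $n+1$ \emph{slots}. A \emph{representative} places a \emph{residual} object $W_i$ in each slot of each layer, and gives morphisms $c_0,\dots,c_k$. The first starts at $A$ and the last ends at $B$. For the $j$-th layer, the codomain of $c_{j-1}$ and the domain of $c_j$ are
\[ W_0 \otimes X_1 \otimes W_1 \otimes \dots \otimes X_n \otimes W_n
\quad\text{and}\quad
W_0 \otimes Y_1 \otimes W_1 \otimes \dots \otimes Y_n \otimes W_n. \]
A \emph{slide} between two representatives is a family of morphisms between corresponding residuals that commutes with all the $c_j$. A \emph{monoidal lens} is a representative up to zigzags of slides.

Let $\C$ be symmetric and let $S$ be a set of holes. We write $\mLens_S$ for the quotient obtained by merging the two slots next to each hole of $S$ into one. When $S$ contains every hole, each layer has one slot, and we obtain the \emph{symmetric lenses}, $\smLens(\C)$. The \emph{symmetric image}, $p \mapsto \overline{p}$, is a produoidal functor $\mLens(\C) \to \smLens(\C)$.

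\subsection{Diagrams with Holes}
We regard symmetric string diagrams as acyclic hypergraphs.

\begin{definition}
Let $\cG$ be a polygraph, and let $E$ be a shape whose holes are pairs of words of types. An \emph{$E$-diagram} with boundary $(A,B)$ is a string diagram $A \to B$ over $\cG$ with one further node $X \to Y$ for each hole $(X,Y)$. Every directed path from a hole $h$ to another hole $h'$ must satisfy $h <_E h'$.

Given an equation $l = r$, consider an $E$-diagram $D$ with one extra node of the type of the equation. We say that $D[l]$ and $D[r]$ differ by a \emph{step}.
\end{definition}

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $\C$ be a symmetric monoidal category presented by $\cG$ and some equations. Pasting defines a function from $\smLens(\C)(E;Z)$ to $E$-diagrams modulo steps. It is bijective when $(<_E)$ is a total order.
\end{lemma}
\begin{proof}
An element is represented by a tree of joins, morphisms and units, each a tuple of morphisms of $\C$. Choose a diagram for each of these, and paste. A path between two holes must cross the join where their branches meet, from one of its holes to the other. That join is therefore sequential, and the path is increasing. The coend relations only move morphisms between adjacent places in the tree, so they preserve the diagram for suitable choices. Two choices for the same morphism differ by equations applied inside it, and these are steps.

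When the order is total, sort the nodes of an $E$-diagram topologically, with the holes in order, and cut at the holes. This gives a representative. Two sorts are connected by transpositions of adjacent independent nodes, and each transposition is an interchange law or a slide. For a step, sort the diagram that contains the extra node. So the lens depends only on the class of the diagram, and this construction inverts pasting.
\end{proof}

\subsection{Bibliography}
Produoidal categories are due to Booker and Street \cite{BS13}, and monoidal lenses to Pastro and Street \cite{PS08}; see Riley \cite{Ril18} for the symmetric case. Theorem~\ref{th:coherence} combines coherence for $2$-fold monoidal categories \cite{BFSV03}, which are the strict normal duoidal categories, with its physical counterpart \cite{SS22}. For string diagrams as hypergraphs, see \cite{BGK16}.

\section{Forcing Equations between Combs}\label{sec:forcing}

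\subsection{Boxes and Rules}
A symmetric lens of layered shape is a \emph{comb}. It is represented by morphisms
\[ t_j \colon M_j \otimes A_j \to M_{j+1} \otimes B_j, \quad 0 \leq j \leq n, \quad\text{with } M_0 = M_{n+1} = I, \]
and its \emph{type} is the list of pairs $(A_j,B_j)$. A \emph{box} is a generic comb: its residuals $M_1,\dots,M_n$ are fresh types and its morphisms are fresh generators. Each fresh type has one producer and one consumer. Thus, if these types do not occur on the boundary or on the holes of a diagram, the generators of a box only occur in complete copies of it.

\begin{definition}
A \emph{rule} over $\cG$ is a pair $(t,t')$ of representatives of combs of the same type, made of diagrams over $\cG$. Consider an $E$-diagram over $\cG$ that also contains one box of that type. Replacing the box by $t$ or by $t'$ gives two $E$-diagrams, which differ by a \emph{move}.
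\end{definition}

A move acts at several places of a diagram at once, while a step is local. The next lemma simulates moves exactly by steps.

\begin{lemma}[Forcing]\label{lem:forcing}
For each set of rules $\cR$ there is a presentation, extending $\cG$, of a symmetric monoidal category $\C[\cG,\cR]$ with the following properties.
\begin{enumerate}
\item The two sides of each rule are equal combs.
\item For holes and boundary typed in $\cG$, inclusion is a bijection from $E$-diagrams over $\cG$ modulo moves to $E$-diagrams over the presentation modulo steps.
\end{enumerate}
\end{lemma}
\begin{proof}
For each rule $\rho = (t,t')$, adjoin a box $\rho_0,\dots,\rho_n$ with residuals $[\rho,j]$. For each side $s \in \{t,t'\}$, with residuals $M^s_j$, adjoin generators $\varphi^s_j \colon M^s_j \to [\rho,j]$ for $1 \leq j \leq n$. Put $\varphi^s_0 = \varphi^s_{n+1} = \id_I$, and impose
\begin{equation}\label{eq:force}
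(\varphi^s_j \otimes A_j) \comp \rho_j = s_j \comp (\varphi^s_{j+1} \otimes B_j), \qquad 0 \leq j \leq n.
\end{equation}
This says that $\varphi^s$ is a slide from $s$ to the box, which proves (1).

The only consumer of $[\rho,j]$ is $\rho_j$. So the new nodes of an $E$-diagram split uniquely into chains, linked by wires of the new types, of the forms
\[ \rho_0,\rho_1,\dots,\rho_n \qquad\text{and}\qquad \varphi^s_j,\rho_j,\dots,\rho_n \quad (j \geq 1). \]
Define $r(D)$ by replacing chains of the first form by $t_0,\dots,t_n$, and chains of the second form by $s_j,\dots,s_n$. This replaces nodes by diagrams and wires by bundles of wires. It creates no new paths, so $r(D)$ is an $E$-diagram over $\cG$.

Consider a step along \eqref{eq:force}. If $j \geq 1$, both diagrams have the same image under $r$. If $j = 0$, the images contain $t$ and $s$ in the same context, so they are equal or differ by a move. Thus $r$ is well defined on classes.

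The only output of a node $\varphi^s_j$ enters $\rho_j$, so contracting these two nodes creates no new paths. Hence applying \eqref{eq:force} from left to right at the start of a chain is a step. Repeating it connects $D$ to $r(D)$. It also connects a complete chain to both $t$ and $t'$, so each move is a sequence of steps. Inclusion and $r$ are therefore mutually inverse.
\end{proof}

\subsection{Message Theories versus Sessions}
We use the following description from \cite[Chapter 4]{Rom23}. A \emph{polar list} $\Gamma$ is a list of types, each marked as sent or received. A \emph{polar shuffle} $\Gamma_1,\dots,\Gamma_n \to \Gamma$ is a type-preserving bijection. It goes from the sends of the $\Gamma_i$ and the receives of $\Gamma$ to the receives of the $\Gamma_i$ and the sends of $\Gamma$. Together with the orders of all the lists, it must form an acyclic graph. A \emph{message theory} $\M$ is an algebra for polar shuffles, with a set $\M(\Gamma)$ for each polar list.

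Read $\Gamma$ as a totally ordered shape, with a hole $(X,I)$ for each send and a hole $(I,X)$ for each receive. The message theory of sessions is
\[ \Session(\C)(\Gamma) = \smLens(\C)(\Gamma;(I,I)), \]
and polar shuffles act on it by pasting diagrams.

\begin{theorem}\label{th:message}
For every message theory $\M$ there is a symmetric monoidal category $\C$ such that $\M$ is isomorphic to the restriction of $\Session(\C)$ to a set of objects.
\end{theorem}
\begin{proof}
Let $\cG$ consist of the types of $\M$ and a box, $\bx(m)$, for each $m \in \M(\Gamma)$. A $\Gamma$-diagram over $\cG$ is a family of complete boxes wired together. Inside a box, a receive has a path to a send exactly when it precedes it. So $\Gamma$-diagrams are precisely polar shuffles into $\Gamma$ whose inputs are labelled by sessions of $\M$. Each diagram $D$ has therefore a value $v(D) \in \M(\Gamma)$.

Let $\cR$ contain, for each $D$, a rule between a representative of $D$ and $\bx(v(D))$. Moves preserve $v$, because $\M$ is an algebra, and every diagram is one move away from a single box. Hence $m \mapsto \bx(m)$ is a bijection from $\M(\Gamma)$ to diagrams modulo moves. By Lemmas~\ref{lem:forcing} and \ref{lem:unfold}, it is a bijection onto $\Session(\C[\cG,\cR])(\Gamma)$. The rules say that it commutes with polar shuffles.
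\end{proof}

\subsection{Bibliography}
Giving each operation its own residual types is the idea behind the optical contour of Earnshaw and Rom\'an \cite{ER24}, which works with representatives rather than their classes. Cavalcanti, Selby and Sainz \cite{CSS23} also adjoin fresh systems, in order to realize non-signalling channels in probabilistic theories.

\section{Embedding into Symmetric Lenses}\label{sec:symmetric}

\subsection{Calls and Returns}
Fix a normal produoidal category $\V$. Take two types, $U^\circ$ for calls and $U^\bullet$ for returns. Every object of $\V$ will be sent to $U = (U^\circ,U^\bullet)$. Let $\cG$ contain a box, $\bx(f)$, for each element $f$ of layered shape, with $U$ on the boundary and on all holes.

For use in Section~\ref{sec:monoidal}, let $\cG$ also contain $\chi^\circ \colon I \to U^\circ$ and $\chi^\bullet \colon U^\bullet \to I$. They form a lens $\chi$ with hole $U$ and boundary $(I,I)$. We write $\chi^E$ for the comb of shape $E$ that applies $\chi$ at every hole. Let $\cR$ consist of the following rules:
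\begin{enumerate}
\item[(R1)] $\bx(\id_Z) = \id_U$;
\item[(R2)] $\bx(f) \circ (\bx(g_1),\dots,\bx(g_n)) = \bx(f \circ (g_1,\dots,g_n))$, for each elementary composite;
\item[(R3)] $\chi\,\bx(f) = \chi^E$, for each $f$ of layered shape $E$.
\end{enumerate}
In the physical case we add that $\bx$ commutes with the symmetry of parallel joins. Let $\C_0 = \C[\cG,\cR]$. By Remark~\ref{rem:elementary}, boxes define a produoidal functor
\[ G \colon \V \to \smLens(\C_0). \]

\subsection{Nets}
Rule (R1) can be applied to a call wire and an unrelated return wire. So moves do not preserve trees of boxes, and we need a larger class of graphs. Fix a shape $E$ and a boundary $Z$ in $\V$.

\begin{definition}
A \emph{net} is a graph with input $U^\circ$ and output $U^\bullet$. Its nodes are the holes of $E$, copies of $\chi^\circ$ and $\chi^\bullet$, and nodes labelled by elements of $\V$ of any shape. A node labelled by $f$ has a \emph{root}, with an input $U^\circ$ and an output $U^\bullet$. For each hole of $f$ it has an output $U^\circ$ and an input $U^\bullet$.

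Paths cross such a node as follows. The root input leads to every output. The input at a hole $h$ leads to the root output and to the outputs at holes $h' > h$. A net must be acyclic, and its paths between holes of $E$ must be increasing.

A hole and a root are \emph{linked} when both of their wires join them. For this purpose, the holes of $E$ count as roots, and the boundary of the net counts as a hole.
\end{definition}

Contracting its boxes turns an $E$-diagram over $\cG$ into a net. Consider the following reductions.
\begin{enumerate}
\item[(a)] If a hole $h$ of $f$ is linked to the root of $g$, and their objects agree, replace both nodes by $f \circ_h g$.
\item[(b)] Delete a node labelled by an identity, joining its call wires and its return wires.
\item[(c)] If the root of $g$ is attached to a $\chi^\circ$ and a $\chi^\bullet$, delete the three nodes, and attach a $\chi^\circ$ and a $\chi^\bullet$ to the wires of each hole of $g$.
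\end{enumerate}

\begin{lemma}\label{lem:nets}
Every net has a unique normal form.
\end{lemma}
\begin{proof}
Reductions create no new paths, so they produce nets. They terminate because they decrease the number of labelled nodes. By Newman's lemma \cite{New42}, it suffices to check local confluence.

Reductions on disjoint sets of nodes commute. Two overlapping instances of (a) involve two holes of one node, or a chain of three nodes; acyclicity excludes two nodes linked into each other. They are joined by associativity of substitution. Overlapping instances of (a) and (b) agree by unitality. Overlapping instances of (b) and (c) give the same net. If (a) and (c) overlap, the node erased by (c) is the outer node of (a), since its root is not linked. Applying (a) and then (c) is the same as applying (c) twice.
\end{proof}

\begin{definition}
The \emph{value} of a net is an element of the free abelian group on $\V(E;Z)$. Suppose that, besides the holes of $E$, its normal form has a single node $f \in \V(E_0;Z)$. Suppose that its root is linked to the boundary, that its holes are linked to holes of $E$ with the same objects, and that $E_0 \leq E$ under this matching. The value is then the coercion of $f$ to $E$.

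If $E$ is the single hole $Z$ and the normal form has no other nodes, the value is $\id_Z$. In every other case the value is $0$.
\end{definition}

\begin{lemma}\label{lem:value}
Moves preserve the value.
\end{lemma}
\begin{proof}
Write $D \preceq D'$ when two nets have the same graph and each label of $D'$ is a coercion of the corresponding label of $D$. The only coercion of a shape with one hole is the identity, so the same reductions apply to $D$ and $D'$. They preserve $(\preceq)$, since coercions commute with substitution. Hence the normal forms are related by $(\preceq)$.

Suppose that these are single nodes, linked as in the definition, of shapes $E_0 \leq E_0'$. Both orders are contained in $(<_E)$, by the condition on paths. Two holes incomparable in $E$ are therefore incomparable in $E_0'$, so they have the same left-to-right order in $E_0$ and $E_0'$. Thus $E_0 \leq E$ if and only if $E_0' \leq E$, and then the values agree by coherence. In the remaining cases the values agree trivially.

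A move along (R1) is a reduction (b), and a move along (R3) is a reduction (c). A move along (R2) consists of reductions (a) followed by $(\preceq)$. In the physical case, the symmetry rule does not change the net.
\end{proof}

\begin{theorem}\label{th:symmetric}
The produoidal functor $G \colon \V \to \smLens(\C_0)$ is faithful. In the physical case it is symmetric.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:value} and \ref{lem:forcing}, the value extends to $E$-diagrams over the presentation of $\C_0$, and it is invariant under steps. By Lemma~\ref{lem:unfold}, it defines a function on lenses of shape $E$. Write $f \in \V(E;Z)$ as a tree of joins, morphisms and units. The net of $Gf$ is that tree, which reduces by (a) to the single node $f$. So the value of $Gf$ is $f$.
\end{proof}

\subsection{Bibliography}
Doubling each edge of a tree into a call and a return follows the contour construction of Melli\`es and Zeilberger \cite{MZ22}.

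\section{Embedding into Monoidal Lenses}\label{sec:monoidal}

In a monoidal lens, residuals cannot cross holes, so $G$ has no evident lift. We first adjoin a loop that lets residuals cross the hole it surrounds. Surrounding every hole by this loop lifts $G$ on composites, but it sends identities to the loop. We then correct the identities with a linear term.

\subsection{A Transparent Loop}
Extend the presentation of $\C_0$ with types $L$ and $R$, and with generators $\cp \colon I \to L \otimes R$ and $\ca \colon L \otimes R \to I$. Recursively, for every type $M$, adjoin types $L_M$ and $R_M$ and generators
\begin{gather*}
\alpha \colon M \otimes L \to L_M, \qquad \beta \colon R \to R_M, \qquad
\alpha' \colon L \to L_M, \qquad \beta' \colon R \otimes M \to R_M, \\
\gamma \colon L_M \otimes R_M \to M.
\end{gather*}
Impose the following equations, where $\tau$ exchanges the two $L$ wires:
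\begin{enumerate}
\item[(L1)] $\cp \comp \ca = \id_I$;
\item[(L2)] $(\alpha \otimes \beta) \comp \gamma = M \otimes \ca$ and $(\alpha' \otimes \beta') \comp \gamma = \ca \otimes M$;
\item[(L3)] $(M \otimes \cp) \comp (\alpha \otimes \beta) = (\cp \otimes M) \comp (\alpha' \otimes \beta')$;
\item[(L4)] $(\cp \otimes \cp) \comp \tau \comp (\ca \otimes \ca) = 0$.
\end{enumerate}
This presents a $\Z$-linear symmetric monoidal category. Let $\C$ be its completion under finite direct sums.

\begin{proposition}\label{prop:stillfaithful}
The functor $G \colon \V \to \smLens(\C)$ is still faithful.
\end{proposition}
\begin{proof}
Read (L1) and (L2), from left to right, as reductions of $E$-diagrams. They create no new paths, and they decrease the number of nodes. Distinct redexes are disjoint and commute, so normal forms are unique. If the normal form has no new nodes, it is a diagram over the presentation of $\C_0$, and we take its value. Otherwise, the value is $0$.

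We check that steps preserve the value. This is immediate for (L1) and (L2). The left side of (L4) never reduces, so a diagram containing it has value $0$. For any other step, between $D[l]$ and $D[r]$, we may first reduce $D$, leaving its extra node untouched. So we assume that $D$ is normal.

Suppose that $l = r$ is an equation of $\C_0$. It involves no new types, so $D[l]$ and $D[r]$ are normal. Either both contain new nodes, or they differ by a step of $\C_0$.

Suppose that $l = r$ is (L3). If the two outputs of the extra node enter the same $\gamma$, then (L2) and (L1) reduce $D[l]$ and $D[r]$ to the same diagram. Otherwise, we claim that the cup of $l$ is never removed. Since $D$ is normal, the first reduction of $D[l]$, if there is one, uses exactly one of the nodes $\alpha,\beta$ of $l$. After it, one wire of the cup ends at a cap. The other wire can only reach a cap when the remaining node is reduced, and that reduction creates a different cap. This proves the claim. The same holds for $r$, so both values are $0$.

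Finally, multiplying out matrices unfolds a lens over $\C$ into a linear combination of $E$-diagrams. As in Lemma~\ref{lem:unfold}, this is well defined modulo the linear span of steps. The value extends linearly, and it sends $Gf$ to $f$.
\end{proof}

For any pair $(X,Y)$, let $\lambda$ be the endomorphism of $(X,Y)$ in $\mLens(\C)$ with residuals $L$ and $R$, created by $\cp$ and consumed by $\ca$. By (L1), $\overline{\lambda} = \id$. For an object $W$, let $\ell_W$ and $r_W$ be the lenses with hole $(X,Y)$ and boundary $(W \otimes X, W \otimes Y)$ that carry $W$ to the left and to the right of the hole. Call $W$ \emph{mobile} when $\ell_W \lambda = r_W \lambda$ for every $(X,Y)$.

\subsection{Sums of Lenses}
Let $p_j$, for $j$ in a finite set $J$, be lenses with the same layered shape and boundary. Their \emph{sum} has in each slot the direct sum of their residuals. Its morphisms act as those of $p_j$ on the summand where all slots have index $j$, and they vanish on mixed summands. For shapes without holes, this is the sum of morphisms.

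A direct sum of slides is a slide, so sums are well defined and form a commutative monoid. Distributivity of the tensor gives, for every lens $u$ with one hole,
\begin{equation}\label{eq:unary}
u(p+q) = up + uq, \qquad (p+q) \circ_h u = p \circ_h u + q \circ_h u.
\end{equation}
The same construction gives sums in $\mLens_S$. The quotient maps preserve them, because including the diagonal summands of each merged slot is a slide.

Symmetric lenses even form abelian groups, where $-p$ negates the last morphism of $p$. Indeed, the representative $(c_0,\dots,c_{k-1},0)$ slides to $p + (-p)$ along the diagonals, and to the zero lens along the zero maps.

\begin{lemma}\label{lem:mobile}
Every object of $\C$ is mobile.
\end{lemma}
\begin{proof}
Let $M$ be a type. By (L2), $(\alpha,\beta)$ and $(\alpha',\beta')$ slide $\ell_M\lambda$ and $r_M\lambda$ to representatives that end in $\gamma$. These coincide by (L3), so $M$ is mobile. Mobile objects are closed under tensors and retracts. By (L1) and (L4), the two ways of pairing the wires of $(L \otimes R)^{\otimes 2}$ exhibit $I \oplus I$ as a retract of it. So $I \oplus I$ is mobile, and so is $0$.

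Let $W = W_1 \oplus W_2$, with both summands mobile. Let $\ell^j$ and $r^j$ be $\ell_{W_j}$ and $r_{W_j}$, composed at the boundary with the projection and the injection of $W_j$. The residuals of $\ell^1 + \ell^2$ are $W$ and $I \oplus I$. In $(\ell^1+\ell^2)\lambda$ we may move $I \oplus I$ to the left slot. There, it copies and then compares the index of $W$, which is the identity. Hence $(\ell^1+\ell^2)\lambda = \ell_W\lambda$, and likewise on the right. By \eqref{eq:unary},
\[ \ell_W\lambda = \ell^1\lambda + \ell^2\lambda = r^1\lambda + r^2\lambda = r_W\lambda. \qedhere \]
\end{proof}

\begin{definition}
A lens is \emph{transparent at $h$} when it has the form $p \circ_h \lambda$. It is \emph{transparent} when this holds at every hole.
\end{definition}

\begin{lemma}\label{lem:transparent}
In a layered shape, each class of $\mLens_S$ contains exactly one lens that is transparent at all holes of $S$.
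\end{lemma}
\begin{proof}
Placing each merged residual in the leftmost of its slots defines a section of the quotient to $\mLens_S$. A lens differs from the section of its class only by moving residuals across holes of $S$. By Lemma~\ref{lem:mobile}, substituting $\lambda$ into these holes gives a result that depends only on the class. By (L1), the result lies in the same class. In particular $\lambda\lambda = \lambda$, so this substitution fixes the lenses that are transparent at $S$.
\end{proof}

We write $\kappa(q)$ for the transparent lens whose symmetric image is $q$.

\subsection{Distributivity}
Substitution is not additive in general, because a sum records its index in every slot, while a factor of a composite may occupy only some slots. We need two cases where it is additive.

Write $J$ also for the object $\bigoplus_J I$. For a lens $g$ with boundary $(X,Y)$, let $g^j$ be the lens with boundary $(J \otimes X, J \otimes Y)$ obtained from the $j$-th projection and injection. Put $\delta = \sum_j \id^j$. Call $g$ \emph{tame} when $\lambda g$ is transparent and $\delta g = \sum_j g^j$ for every $J$.

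\begin{lemma}\label{lem:distribute}
An elementary composite $p \circ (g_1,\dots,g_n)$ is
\begin{enumerate}
\item additive in $g_i$, when the other $g_k$ are transparent;
\item additive in $p$, when all the $g_k$ are tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S$ contain the holes outside $g_i$. Substituting a sum and summing the substitutions both give lenses transparent at $S$, so we may compare them in $\mLens_S$. There, each slot in a layer of $g_i$ contains exactly one residual of $g_i$, and the two sides have the same residuals in these layers. Every other layer has a single slot, with a residual $W$ on one side and $\bigoplus_J W$ on the other. Sliding diagonals in the earlier layers, and codiagonals in the later ones, identifies the two sides.

(2) Let $p = \sum_j p_j$. Let $p^+$ have the same residuals, with each hole $(X,Y)$ replaced by $(J \otimes X, J \otimes Y)$. Its morphisms act as those of $p_j$ where all slots and holes have index $j$, and they vanish elsewhere. We claim that, for arbitrary $g_k$,
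\begin{equation}\label{eq:plus}
p^+ \circ \Big(\sum\nolimits_j g_1^j,\dots,\sum\nolimits_j g_n^j\Big) = \sum\nolimits_j p_j \circ (g_1,\dots,g_n).
\end{equation}
Each residual on the left is a tensor of $J$-indexed sums. The inclusions of their diagonal summands form a slide from the right side to the left side. Indeed, the first morphism on the left produces only equal indices, and the later ones preserve equal indices. If two slots of a layer have different indices, then so do the two slots next to some hole. The next morphism of the factor that owns this hole then vanishes, as does the morphism on the right.

Taking $g_k = \id$ in \eqref{eq:plus} gives $p = p^+ \circ (\delta,\dots,\delta)$. For tame $g_k$, the composite $p \circ (g_1,\dots,g_n) = p^+ \circ (\delta g_1,\dots,\delta g_n)$ is therefore the left side of \eqref{eq:plus}.
\end{proof}

\subsection{The Embedding}
Let $h$ be a hole of a layered shape. Let $w_h$ be the lens that only wires the boundary to $h$ and back, with all its other holes of type $(I,I)$. In the other layers, its wire passes through the leftmost slot. Define
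\[ \pi_h = w_h \circ (\chi\lambda,\dots,\id,\dots,\chi\lambda), \]
with the identity at $h$. This lens is transparent at every other hole. For an element $f$ of $\V$ with layered shape, define
\begin{equation}\label{eq:F}
Ff = \kappa\Big(Gf - \sum\nolimits_h \overline{\pi_h}\Big) + \sum\nolimits_h \pi_h,
\end{equation}
where $h$ ranges over the holes of $f$. Note that $\overline{Ff} = Gf$.

\begin{lemma}\label{lem:tame}
If $g$ has at most two holes, then $Fg$ is tame.
\end{lemma}
\begin{proof}
By \eqref{eq:unary}, sums of tame lenses are tame. A transparent lens $q$ is tame, because $\delta q$ and $\sum_j q^j$ are transparent and have the same symmetric image.

It remains to consider $\pi_h$. Let $u$ be a lens whose only hole is $U$. Then $u\pi_h = \pi_h' \circ_h u$, where $\pi'_h$ is defined as $\pi_h$, with the boundary of $u$ at the hole $h$. To see this, merge the slots around the other holes (Lemma~\ref{lem:transparent}) and slide the two morphisms of $u$ towards $h$. The case $u = \lambda$ shows that $\lambda\pi_h$ is transparent. The cases $u = \delta$ and $u = \id^j$, with Lemma~\ref{lem:distribute}(1), give
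\[ \delta\pi_h = \pi'_h \circ_h \delta = \sum\nolimits_j \pi'_h \circ_h \id^j = \sum\nolimits_j \pi_h^j. \qedhere \]
\end{proof}

\begin{theorem}\label{th:monoidal}
Formula \eqref{eq:F} defines a faithful produoidal functor $F \colon \V \to \mLens(\C)$, whose symmetric image is $G$.
\end{theorem}
\begin{proof}
Identities are preserved, since $F(\id) = \kappa(0) + \id = \id$. Let $f \circ (g_1,\dots,g_n)$ be an elementary composite, where $g_k$ has shape $E_k$, and put $P = Ff \circ (Fg_1,\dots,Fg_n)$. By Lemmas~\ref{lem:tame} and \ref{lem:distribute}(2), $P$ is a sum with one term for each summand of $Ff$.

The transparent summand gives a transparent term, because each $\lambda\, Fg_k$ is transparent. The summand $\pi_i$ gives the term
\[ w_i \circ (\chi\lambda\, Fg_1,\dots,Fg_i,\dots,\chi\lambda\, Fg_n). \]
For $k \neq i$, the lens $\chi\lambda\,Fg_k$ is transparent, and its symmetric image is $\chi^{E_k}$ by (R3). So it equals $\kappa(\chi^{E_k})$. By Lemma~\ref{lem:distribute}(1), we may now expand $Fg_i$. Its transparent summand gives a transparent term. Its summand $\pi_h$ gives the lens $\pi_h$ of the composite shape, by Lemma~\ref{lem:transparent} applied to the holes other than $h$.

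Altogether, $P = Q + \sum_h \pi_h$, where $Q$ is transparent and $h$ ranges over all holes of the composite. Symmetric images lie in an abelian group, and $G$ is a produoidal functor, so
\[ \overline{Q} = G(f \circ (g_1,\dots,g_n)) - \sum\nolimits_h \overline{\pi_h}. \]
Since $Q = \kappa(\overline{Q})$, we conclude that $P = F(f \circ (g_1,\dots,g_n))$. Thus $F$ is a produoidal functor. It is faithful by Proposition~\ref{prop:stillfaithful}.
\end{proof}

After adding isomorphic copies of $U^\circ$ to $\C$, we may also take $F$ to be injective on objects.

\begin{corollary}[Completeness]
An implication between equations, written with identities, substitution and coercions, holds in every $\mLens(\C)$ if and only if it holds in every normal produoidal category. The same is true of $\smLens(\C)$. When the equations may also use symmetries, it is true of $\smLens(\C)$ and physical produoidal categories.
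\end{corollary}
\begin{proof}
A faithful functor preserves the hypotheses and reflects the conclusion.
\end{proof}

\subsection{Bibliography}
A loop that lets every strand slide across it is a known device in quantum topology. It is the Kirby colour, which makes punctures invisible in string-net models \cite{Kir11}. That construction needs a fusion category and linear skein relations. Our loop is adjoined by generators, and our coends are taken in sets.

\section{Cofree Lenses}\label{sec:cofree}

\subsection{Closed Categories}
Let $\mathbf{Closed}$ be the category of symmetric monoidal closed categories and functors that strictly preserve the chosen structure.

\begin{lemma}\label{lem:day}
Every symmetric monoidal category $\C$ has a symmetric monoidal embedding into a closed one, $\C'$, that is bijective on combs of each type.
\end{lemma}
\begin{proof}
Let $\C'$ be the full subcategory of presheaves on $\C$ generated from the representables by Day convolution and its internal hom \cite{Day70}. For $A,B \in \C$ and $M \in \C'$,
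\[ \C'(A; M \otimes B) \cong \int^{m \in \C} \C(A; m \otimes B) \times \C'(m;M). \]
Apply this to the first morphism of a comb. By the Yoneda lemma, the coend over the first residual reduces to a coend over $\C$. The second morphism now starts at a representable, and we repeat the argument.
\end{proof}

In particular, the category in Theorem~\ref{th:message} can be chosen closed.

\begin{theorem}\label{th:cofree}
On $\mathbf{Closed}$, the functor $\smLens$ is a right adjoint, both into normal and into physical produoidal categories. The unit of each adjunction is injective on every layered shape; in particular, on morphisms, joins and units.
\end{theorem}
\begin{proof}
In a closed category, the Yoneda lemma eliminates the residuals of a comb, starting from the last. Combs of type $(A_j,B_j)_{0 \leq j \leq n}$ correspond to morphisms
\[ A_0 \to M_1 \otimes B_0, \quad\text{where } M_{n+1} = I \text{ and } M_j = [A_j, M_{j+1} \otimes B_j]. \]
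Both directions are given by evaluation and currying. Elementary composites and symmetries are thus computed by terms of the closed structure.

A produoidal functor $\V \to \smLens(\C)$ therefore consists of two objects for each object of $\V$, and one morphism for each of its morphisms, joins and units, subject to equations between terms. Closed categories are essentially algebraic, so these data present one. This is the value of the left adjoint.

By Theorem~\ref{th:symmetric} and Lemma~\ref{lem:day}, some functor from $\V$ to the lenses of a closed category is injective on layered shapes. It factors through the unit, so the unit is injective on them too.
\end{proof}

\subsection{Closure Cannot Be Dropped}

\begin{proposition}
Neither $\mLens$, on monoidal categories, nor $\smLens$, on symmetric monoidal categories, is a right adjoint.
\end{proposition}
\begin{proof}
Let $\mathbb{B}$ and $\mathbb{B}'$ be the discrete and the indiscrete category on the multiplicative monoid $\{1,-1,0\}$. The inclusion $\mathbb{B} \to \mathbb{B}'$ is a monomorphism. We show that its image is not one.

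The pair $(0,0)$ has an involution with residual $-1$, placed on the left. Conjugate by it at this object, and by identities at all others. This defines a produoidal automorphism of the lenses of $\mathbb{B}$ that fixes objects. Take a parallel join whose holes and boundary are $(0,0)$ and whose residuals are $1$. Conjugation multiplies the product of its residuals by $(-1)^3$. Since $\mathbb{B}$ has only trivial slides, the automorphism is not the identity. It agrees with the identity after passing to $\mathbb{B}'$, where all parallel lenses are equal.
\end{proof}

\subsection{Bibliography}
The closed formula for one hole gives Riley's linear lenses \cite{Ril18}. Earnshaw and Rom\'an \cite{ER24} construct a left adjoint to raw optics, which are not quotiented by sliding. They note that it is unclear whether their diagram contexts have one.

\section{The Embeddings Cannot Be Full}\label{sec:full}

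\subsection{Exchanging Returns}
In a symmetric category, the answer to one call can be delivered to another.

\begin{theorem}\label{th:notfullsym}
There is a physical produoidal category with no full produoidal functor to any $\smLens(\C)$.
\end{theorem}
\begin{proof}
Let $\mathbb{D}$ be the free physical duoidal category on objects $A,B,C,D,Y$, and put $\V(E;Z) = \mathbb{D}(Z;E)$. Let $Z$ be the object denoted by
\[ E = (A \seq Y_1 \seq B) \otimes (C \seq Y_2 \seq D), \]
where $Y_1$ and $Y_2$ are two occurrences of $Y$. Given a functor to $\smLens(\C)$, unfold the image of $\id \in \V(E;Z)$ into an $E$-diagram. Exchange the outputs of the holes $Y_1$ and $Y_2$. Paths between holes that meet no other hole can now only go
\[ A \to Y_1, \quad Y_1 \to D, \quad C \to Y_2, \quad Y_2 \to B, \quad A \to B, \quad C \to D. \]
All of them increase in $E' = A \seq Y_1 \seq C \seq D \seq Y_2 \seq B$. So the result is an $E'$-diagram, and it determines a lens of shape $E'$. However, $\V(E';Z)$ is empty by Theorem~\ref{th:coherence}: no occurrence of $Y$ lies between $C$ and $D$.
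\end{proof}

\subsection{Spirals}
Without symmetries, returns cannot be exchanged. A different obstruction appears: the residuals of nested lenses can be rejoined into a spiral.

\begin{theorem}\label{th:notfull}
There is a physical produoidal category with no full and faithful produoidal functor to any $\mLens(\C)$.
\end{theorem}
\begin{proof}
Let $\mathbb{S}$ be the symmetric monoidal category presented by $p \colon X \otimes Z \to Z$ and $a,x,y \colon I \to X$, with $(a \otimes Z) \comp p = \id$. Write $p_c = (c \otimes Z) \comp p$. Diagrams are chains of $p$ along the $Z$ wire, so $\mathbb{S}(Z;Z)$ is the free monoid on $p_x$ and $p_y$. Moreover, $p$ is the only morphism $X \otimes Z \to Z$ that $a$ turns into the identity.

Let $\V$ be $\mathbb{S}$, with both promonoidal structures given by its tensor. Suppose that $F \colon \V \to \mLens(\C)$ is full and faithful, and write $FZ = (A,B)$.

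\emph{Twisting.} Let $h$ represent an endomorphism of $(A,B)$, with morphisms $t \colon A \to L \otimes A \otimes R$ and $b \colon L \otimes B \otimes R \to B$. Its \emph{twist} $\hat h$ is the endomorphism of $(L \otimes A, B)$ with residuals $L,R$ and morphisms $L \otimes t$ and $b$. A slide $(l,r) \colon h \to h'$ gives factorizations
\[ \hat h = uv, \qquad \hat h' = vu. \]
Here $u$ has trivial residuals and morphisms $l \otimes A$ and $\id_B$. The lens $v$ has residuals $L',R$ and morphisms $L' \otimes t$ and $(L' \otimes B \otimes r) \comp b'$.

If the powers of one of $uv$ and $vu$ are eventually constant, so are those of the other. Their limits $e$ and $e'$ are idempotents, and $eu = ue'$ is an isomorphism between them in the Karoubi envelope, with inverse $ve$. Hence, whenever $h$ represents the identity, the powers of $\hat h$ stabilize at an idempotent isomorphic to $FZ$.

\emph{Two ways of sliding a constant.} Fix a representative of $Fp$, and fill its $X$ hole by $Fc$, for $c \in \{a,x,y\}$. We can absorb $Fc$ into the last morphism or into the first. This gives two representatives of $Fp_c$, which we call $p^{\downarrow}(c)$ and $p^{\uparrow}(c)$. They are connected in two ways.
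\begin{enumerate}
\item[(i)] We can slide $Fc$ along the left residual.
\item[(ii)] We can use a zigzag of slides whose left components do not depend on $c$.
\end{enumerate}
To obtain (ii), let $p' \in \V(Z \otimes X;Z)$ be $p$ composed with the symmetry. The coercions of $p$ and $p'$ to $Z \seq X$ agree. Filling the $X$ hole of a zigzag between their images connects $p^{\downarrow}(c)$ to $p'^{\downarrow}(c)$ by slides independent of $c$. Likewise, the coercions to $X \seq Z$ connect $p'^{\uparrow}(c)$ to $p^{\uparrow}(c)$. Between $p'^{\downarrow}(c)$ and $p'^{\uparrow}(c)$, the constant slides on the right.

Nest $p^{\downarrow}(d)$ inside all these representatives. Let $T(c,d)$ and $T'(c,d)$ be the twists of $p^{\downarrow}(c)\,p^{\downarrow}(d)$ and $p^{\uparrow}(c)\,p^{\downarrow}(d)$. Let $e$ be the limit of the powers of $T(a,a)$. For sequences $\mathbf{c},\mathbf{d} \colon \Z \to \{a,x,y\}$ that equal $a$ almost everywhere, the product
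\[ \sem{\mathbf{c},\mathbf{d}} = T(c_{-n},d_{-n}) \cdots T(c_n,d_n) \]
is constant for large $n$, and it is an endomorphism of $e$. Define $\sem{\mathbf{c},\mathbf{d}}'$ from $T'$ in the same way.

\emph{Shifting.} For each slide in (ii), the factor $u$ does not depend on $(c,d)$, so it intertwines these products. Hence $\sem{\mathbf{c},\mathbf{d}}$ and $\sem{\mathbf{c},\mathbf{d}}'$ are conjugate by a fixed isomorphism.

For the slide in (i), $u$ depends only on $c$ and $v$ depends only on $d$. So $T(c,d) = u_c v_d$ and $T'(c,d) = v_d u_c$. Regrouping the factors gives
\[ \sem{\mathbf{c},\mathbf{d}}\, u_a = u_a\, \sem{\sigma\mathbf{c},\mathbf{d}}', \quad\text{where } (\sigma\mathbf{c})_k = c_{k+1}. \]
Combining the two, there is an automorphism $\theta$ of $e$ such that, for all $\mathbf{c}$ and $\mathbf{d}$,
\[ \sem{\sigma\mathbf{c},\mathbf{d}} = \theta^{-1} \sem{\mathbf{c},\mathbf{d}}\, \theta. \]

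Put $P_c = e\,T(c,a)\,e$ and $Q_d = e\,T(a,d)\,e$. When only one entry of $\mathbf{c}$ and $\mathbf{d}$ differs from $a$, the product does not depend on its position. So $\theta$ commutes with $P_x$ and with $Q_y$. Now let $\mathbf{c}$ contain one $x$ and let $\mathbf{d}$ contain one $y$. The product is $Q_yP_x$ when $x$ comes long after $y$, and it is $P_xQ_y$ after enough shifts. Therefore $P_xQ_y = Q_yP_x$.

\emph{Contradiction.} Transport $P_c$ and $Q_d$ along $e \cong FZ$. The constant $Fc$ occurs once in $T(c,a)$, inside its last morphism. So $P_c$ results from filling a fixed lens of shape $FZ \seq FX$ by $Fc$. By fullness, that lens is the image of an element of $\V$. Since $P_a = \id$ and $F$ is faithful, this element is $p$, up to symmetry. Thus $P_x = Fp_x$, and likewise $Q_y = Fp_y$. By faithfulness, $p_x$ and $p_y$ commute, which is false.
\end{proof}

\subsection{Bibliography}
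Mismatching the beginnings and the ends of two equal actions is a known phenomenon in the split semantics of concurrency \cite{GV97}. The relation generated by $uv \sim vu$ is Williams' strong shift equivalence \cite{Wil73}.

\section*{Conclusions and Further Work}
Normal produoidal categories are exactly the produoidal categories, with a common unit, that can be realized faithfully by lenses. Message theories are exactly the full subtheories of sessions. The difference in fullness has a concrete cause in the symmetric case: polar shuffles allow every acyclic wiring, while produoidal substitution keeps each call together with its return.

We have not characterized the normal produoidal categories that do embed fully. The proofs of Section~\ref{sec:full} give necessary conditions. We have also shown injectivity of the unit in Theorem~\ref{th:cofree} only for layered shapes, whereas the Main Theorem covers all shapes.

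\end{document}
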